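\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Fisher--Hartwig asymptotics\\ for Hankel determinants with a one-cut regular potential}
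\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Charlier's asymptotic formula for Hankel determinants with a one-cut regular potential and several Fisher--Hartwig singularities with complex parameters. All singularities are introduced by a single deformation. The contribution of each one is an integral of a Stieltjes transform along two vertical rays, and the local part of this integral has an explicit primitive. The Riemann--Hilbert problem is needed to leading order only, and no earlier Fisher--Hartwig theorem is used. The same argument covers $|\Re\beta_j|<\frac12$, instead of $|\Re\beta_j|<\frac14$, and gives a smaller error term.
\end{abstract}

\section{Introduction and main results}

This paper concerns the behaviour as $n\to\infty$ of
\begin{equation}
D_n[w]=\det\Big(\int_\R x^{j+k}w(x)\,dx\Big)_{j,k=0}^{n-1}
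\end{equation}
for the weight $w=e^{-nV+L}$, where
\begin{equation}\label{weight}
L=W+\sum_{j=1}^m L_j,\qquad L_j(x)=\alpha_j\log|x-t_j|-i\pi\beta_j\operatorname{sgn}(x-t_j).
\end{equation}
Thus $w$ has at $t_j$ a Fisher--Hartwig (FH) singularity, made of a root with exponent $\alpha_j$ and a jump with parameter $\beta_j$. For this weight we also write $D_n(\vec\alpha,\vec\beta,V,W)$. The points $t_j$ are labelled in increasing order.

The potential $V:\R\to\R$ is \emph{one-cut regular with support $[-1,1]$}. This means that $V$ is real analytic, that $V(x)/\log|x|\to+\infty$ as $x\to\pm\infty$, and that there are a constant $\ell$ and a probability density $\rho(x)=\psi(x)\sqrt{1-x^2}$ on $[-1,1]$, with $\psi>0$ on $[-1,1]$, such that
\begin{equation}\label{EL}
2\int_{-1}^1\log|x-y|\,\rho(y)\,dy-V(x)+\ell\quad\begin{cases}=0,&x\in[-1,1],\\<0,&x\in\R\setminus[-1,1].\end{cases}
\end{equation}
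The function $\psi$ is then analytic near $[-1,1]$, see \cite{DKM}. For $V=2x^2$ one has $\psi=\frac2\pi$, and the determinant without singularities is classical \cite{Mehta}:
\begin{equation}\label{GUE}
D_n[e^{-2nx^2}]=(2\pi)^{\frac n2}(4n)^{-\frac{n^2}2}\prod_{j=1}^{n-1}j!
=2^{-n^2}e^{-\frac34n^2}(2\pi)^nn^{-\frac1{12}}e^{\zeta'(-1)}\big(1+\bigO(n^{-1})\big).
\end{equation}

For the Gaussian potential, root singularities were treated by Krasovsky \cite{Kra}, and one jump by Its and Krasovsky \cite{IK}. Berestycki, Webb and Wong \cite{BWW} obtained root singularities for one-cut regular potentials, and Charlier \cite{Cha} proved the general formula. Later work covers hard edges \cite{CG} and, for non-negative weights, several cuts \cite{CFWW}. Probabilistic proofs are available for certain real exponents, see \cite{Kel} for the Gaussian ensemble and \cite{CMNN} for circular ensembles. They do not cover the complex parameters allowed below.

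The proof in \cite{Cha} starts from the theorem of \cite{Kra} and deforms $\vec\beta$, $V$ and $W$ in turn. It uses a differential identity built on regularised integrals, the explicit first correction to the solution of a Riemann--Hilbert (RH) problem, derivatives of that solution in the parameters, and an argument to pass the zeros of the smaller Hankel determinants. We prove the following statement without any of these.

\begin{theorem}\label{main}
Let $-1<t_1<\dots<t_m<1$, $\Re\alpha_j>-1$ and $|\Re\beta_j|<\frac12$, and put $\beta_{\max}=\max_j|\Re\beta_j|$. Let $V$ be one-cut regular with support $[-1,1]$. Let $W:\R\to\R$ be locally H\"older continuous, analytic near $[-1,1]$, and $\bigO(V)$ at $\pm\infty$. Then, as $n\to\infty$,
\begin{equation}\label{mainformula}
D_n(\vec\alpha,\vec\beta,V,W)=\exp\Big(C_1n^2+C_2n+C_3\log n+C_4+\bigO\Big(\frac{\log n}{n^{1-2\beta_{\max}}}\Big)\Big).
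\end{equation}
Here, with $\mathcal A=\sum_j\alpha_j$, $\mathcal A_j=\sum_{k<j}\alpha_k-\sum_{k>j}\alpha_k$, and $G$ the Barnes function,
\begin{align*}
C_1={}&-\log2-\frac34-\frac12\int_{-1}^1(V(x)-2x^2)\Big(\frac2\pi+\psi(x)\Big)\sqrt{1-x^2}\,dx,\\
C_2={}&\log(2\pi)-\mathcal A\log2-\frac{\mathcal A}{2\pi}\int_{-1}^1\frac{V(x)-2x^2}{\sqrt{1-x^2}}\,dx+\int_{-1}^1W\rho\,dx\\
&+\sum_j\Big[\frac{\alpha_j}2(V(t_j)-1)+i\pi\beta_j\Big(1-2\int_{t_j}^1\rho\,dx\Big)\Big],\\
C_3={}&-\frac1{12}+\sum_j\Big(\frac{\alpha_j^2}4-\beta_j^2\Big),\\
C_4={}&\zeta'(-1)-\frac1{24}\log\Big(\frac{\pi^2}4\psi(1)\psi(-1)\Big)+\sum_j\log\frac{G(1+\frac{\alpha_j}2+\beta_j)G(1+\frac{\alpha_j}2-\beta_j)}{G(1+\alpha_j)}\\
&+\frac{\mathcal A}{2\pi}\int_{-1}^1\frac{W(x)\,dx}{\sqrt{1-x^2}}-\frac1{4\pi^2}\int_{-1}^1\frac{W(y)}{\sqrt{1-y^2}}\Big(\pv\int_{-1}^1\frac{W'(x)\sqrt{1-x^2}}{x-y}\,dx\Big)dy\\
&+\sum_j\Big[-\frac{\alpha_j}2W(t_j)+\frac{i\beta_j}\pi\sqrt{1-t_j^2}\ \pv\int_{-1}^1\frac{W(x)\,dx}{\sqrt{1-x^2}\,(t_j-x)}+i\mathcal A\beta_j\arcsin t_j-\frac{i\pi}2\mathcal A_j\beta_j\Big]\\
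&+\sum_j\Big[\Big(\frac{\alpha_j^2}4-\beta_j^2\Big)\log\Big(\frac\pi2\psi(t_j)\Big)+\Big(\frac{\alpha_j^2}4-3\beta_j^2\Big)\log\Big(2\sqrt{1-t_j^2}\Big)\Big]\\
&+\sum_{j<k}\Big[2\beta_j\beta_k\log\frac{1-t_jt_k-\sqrt{(1-t_j^2)(1-t_k^2)}}{|t_j-t_k|}-\frac{\alpha_j\alpha_k}2\log(2|t_j-t_k|)\Big].
\end{align*}
The error is uniform for $\alpha_j$ and $\beta_j$ in compact subsets of their domains, and for $t_1,\dots,t_m$ at distance at least $\delta>0$ from one another and from $\pm1$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Cha} is this statement for $\beta_{\max}<\frac14$, with the error $\bigO(n^{-1+4\beta_{\max}}\log n)$. It is remarked there that the larger range should be accessible with further work. For Toeplitz determinants the corresponding extension was made in \cite{DIK2}, by a separate argument. Here it needs no extra step.
\end{remark}

\subsection{Outline}

We pass from \eqref{GUE} to \eqref{mainformula} along two straight lines, first from $2x^2$ to $V$ with $L=0$, and then from $0$ to $L$. In both cases the derivative of $\log D_n$ is an integral against the one-point measure, whose Stieltjes transform is an entry of $Y^{-1}Y'$, with $Y$ the solution of a RH problem (Sections \ref{sec:RH} and \ref{sec:diff}). Section \ref{sec:steepest} finds $Y$ to leading order.

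On the first line, a loop equation supplies the one further order that is needed (Section \ref{sec:V}). The second line contains the main point (Section \ref{sec:L}). Each $L_j$ is a combination of the two functions $\log(\pm i(x-t_j))$. Their integrals against a measure of mass zero are integrals of its Stieltjes transform from $t_j$ to $t_j\pm i\infty$. On these rays nothing oscillates and the singularity at $t_j$ is integrable. The Barnes function then comes from Lemma \ref{lem:Barnes}, which rests on the homogeneity of Kummer's system.

The ingredients have the following sources. The RH problem is that of \cite{FIK}, and the steepest descent method is that of \cite{DZ,DKMVZ}. The parametrices are the usual ones \cite{DKMVZ,KMVV,IK,DIK1,FMS,Cha}, written here with jumps on the real line only. The linear interpolation of potentials is taken from \cite{BWW}. The use of a loop equation for the constant term of the partition function goes back to \cite{ACKM}; see \cite{EM} for a RH derivation of such equations and \cite{BE} for the determinant form used here. Integrating a Stieltjes transform vertically is a familiar way to study logarithms of characteristic polynomials, see e.g.\ \cite{BMP}. Lemma \ref{lem:Barnes} is in the spirit of the action formulas for tau functions in \cite{IP}. Our contribution is to combine these into a proof that needs no correction terms.

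Apart from \eqref{GUE} and the analyticity of $\psi$, we quote only the small norm theorem (stated in Section \ref{sec:small}) and formulas for special functions from \cite{DLMF}.

\section{Orthogonal polynomials and a Riemann--Hilbert problem}\label{sec:RH}

It is convenient to work with compactly supported weights. A \emph{cutoff} is a compactly supported Lipschitz function $\chi:\R\to[0,1]$ equal to $1$ on $[-2,2]$. From now on
\[
w=e^{-nV+L}\chi .
\]
The cutoff is removed in Lemma \ref{lem:tail}. We write $\sigma_1=\smat0110$, $\sigma_2=\smat0{-i}i0$, $\sigma_3=\smat100{-1}$, and $e_{jk}$ for the matrix units.

\subsubsection*{RH problem for $Y$}
\begin{itemize}
\item[(a)] $Y:\C\setminus\R\to\C^{2\times2}$ is analytic and $\det Y=1$.
\item[(b)] $Y_+=Y_-\smat1w01$ on $\R\setminus\{t_1,\dots,t_m\}$, with boundary values taken locally in $L^2$.
\item[(c)] $Y(z)z^{-n\sigma_3}$ is bounded as $z\to\infty$.
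\item[(d)] Near $t_j$, the first column is bounded and the second is $\bigO(|z-t_j|^{-\kappa})$ for some $\kappa<1$.
\end{itemize}
We do not normalise $Y$ at infinity, since a constant left factor will play no role.

Suppose that a solution exists. By Liouville's theorem, $p=Y_{11}$ and $q=Y_{21}$ are polynomials of degree at most $n$, and
\begin{equation}\label{Cauchy}
Y_{12}(z)=\frac1{2\pi i}\int\frac{p(x)w(x)}{x-z}\,dx,\qquad Y_{22}(z)=\frac1{2\pi i}\int\frac{q(x)w(x)}{x-z}\,dx.
\end{equation}
These two functions are $\bigO(z^{-n})$, so $p$ and $q$ are orthogonal with respect to $w$ to all polynomials of degree at most $n-2$. Put
\[
X=Y^{-1}Y',\qquad K(x,y)=\frac{q(x)p(y)-p(x)q(y)}{2\pi i\,(x-y)},\qquad\text{so that}\quad K(z,z)=\frac{X_{21}(z)}{2\pi i}.
\]

\begin{lemma}\label{lem:K}
If $Y$ exists, then $D_n[w]\ne0$, and the coefficient matrix of the polynomial $K(x,y)$ is the inverse of the Hankel matrix. Moreover,
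\begin{equation}\label{Stieltjes}
\int\frac{K(x,x)w(x)}{z-x}\,dx=X_{11}(z),\qquad z\in\C\setminus\R.
\end{equation}
\end{lemma}

\begin{proof}
The degree of $K$ in each variable is less than $n$. Let $f$ be a polynomial of degree less than $n$. By orthogonality, $K(z,y)(f(y)-f(z))$ has integral zero against $w(y)dy$. Hence, by \eqref{Cauchy},
\[
\int K(z,y)f(y)w(y)\,dy=f(z)\big(p(z)Y_{22}(z)-q(z)Y_{12}(z)\big)=f(z).
\]
This proves the first two claims. Next,
\[
X_{11}(z)=Y_{22}(z)p'(z)-Y_{12}(z)q'(z)=\frac1{2\pi i}\int\frac{q(x)p'(z)-p(x)q'(z)}{x-z}\,w(x)\,dx.
\]
By orthogonality again, $p'(z)$ and $q'(z)$ may be replaced by $p'(x)$ and $q'(x)$. This gives \eqref{Stieltjes}.
\end{proof}

\section{Differential identities}\label{sec:diff}

Let $w$ depend on a parameter $s$. Wherever $Y$ exists, Lemma \ref{lem:K} and Jacobi's formula for the derivative of a determinant give
\begin{equation}\label{Jacobi}
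\partial_s\log D_n[w]=\int K(x,x)\,\partial_sw(x)\,dx.
\end{equation}
Only the moments of $w$ are differentiated here, and no other Hankel determinant has to be non-zero.

Let $g(z)=\int_{-1}^1\log(z-x)\rho(x)\,dx$, with the principal branch. The complex measure
\[
d\nu(x)=K(x,x)w(x)\,dx-n\rho(x)\,dx
\]
has compact support. By Lemma \ref{lem:K} it has total mass zero and Stieltjes transform
\begin{equation}\label{S}
S(z):=\int\frac{d\nu(x)}{z-x}=X_{11}(z)-ng'(z).
\end{equation}
If $\partial_sw=fw$, then \eqref{Jacobi} reads
\begin{equation}\label{diffid}
\partial_s\log D_n[w]=n\int f\rho\,dx+\int f\,d\nu .
\end{equation}

To use this with $f=L$, we set
\[
a_j=\frac{\alpha_j}2+\beta_j,\qquad b_j=\frac{\alpha_j}2-\beta_j,\qquad \Lambda_j^\pm=\int\log\big(\pm i(x-t_j)\big)\,d\nu(x).
\]
Note that $\Re a_j,\Re b_j>-1$. Since $\log(\pm i(x-t))=\log|x-t|\pm\frac{i\pi}2\operatorname{sgn}(x-t)$, we have
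\begin{equation}\label{split}
\int L_j\,d\nu=b_j\Lambda_j^++a_j\Lambda_j^-.
\end{equation}
The function $y\mapsto\int\log(y\pm i(x-t_j))\,d\nu(x)$ tends to $\Lambda_j^\pm$ as $y\downarrow0$. It tends to $0$ as $y\to\infty$, because $\nu$ has mass zero. Its derivative is $\pm iS(t_j\pm iy)$. Therefore
\begin{equation}\label{ray}
\Lambda_j^\pm=-\lim_{y\downarrow0}\int_{t_j\pm iy}^{t_j\pm i\infty}S(z)\,dz.
\end{equation}

\section{Steepest descent analysis}\label{sec:steepest}

Put $\eps=n^{-1+2\beta_{\max}}$, with $\eps=n^{-1}$ if there are no singularities. All estimates in this section are uniform in the sense of Theorem \ref{main}, and uniform in $\chi$. They are also uniform in $s\in[0,1]$ when $(V,L)$ is replaced by $(V,sL)$ or by $(V_s,0)$, where
\[
V_s=(1-s)2x^2+sV.
\]
As \eqref{EL} is linear, $V_s$ is one-cut regular with $\psi_s=(1-s)\frac2\pi+s\psi$.

\subsection{The $g$-function and the Szeg\H o function}

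Let $r(z)=\sqrt{z^2-1}\sim z$ be cut along $[-1,1]$, and let $\xi=g+\frac12(\ell-V)$. By \eqref{EL}, we have $\xi_++\xi_-=0$ and $\Re\xi_\pm=0$ on $(-1,1)$. Also $\xi'_+-\xi'_-=-2\pi i\rho$ there, so that
\begin{equation}\label{xi}
\xi'=-\pi\psi r,\qquad\xi(1)=0.
\end{equation}
Fix $0<\eta<\frac16\min(\delta,1)$ so small that, within distance $5\eta$ of $[-1,1]$, the functions $V,W,\psi$ are analytic and $|\arg\psi|<\frac\pi4$. Then \eqref{xi} shows that $\Re\xi(x+iy)$ increases with $|y|$, and so
\begin{equation}\label{xipos}
\Re\xi(x\pm i\eta)\ge c>0,\qquad -1\le x\le1.
\end{equation}

Write $\varphi(z)=z+r(z)$, $t_j=\cos\theta_j$ with $\theta_j\in(0,\pi)$, and $\tau_j=e^{i\theta_j}$. Expand
\[
W(\cos\theta)=W_0+2\sum_{k\ge1}W_k\cos k\theta,\qquad\text{and put}\quad\cW(\tau)=\sum_{k\ge1}W_k\tau^k.
\]
The last series has radius of convergence greater than $1$. The logarithm of the Szeg\H o function is
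\begin{equation}\label{lambda}
\lambda=\lambda_\infty+\cW(1/\varphi)+\sum_j\big[a_j\log(1-\tau_j/\varphi)+b_j\log(1-\bar\tau_j/\varphi)\big],
\end{equation}
where $\lambda_\infty=\frac12W_0+\sum_j(i\beta_j\arcsin t_j-\frac{\alpha_j}2\log2)$. It is analytic off $[-1,1]$ and at $\infty$. From $\varphi_\pm(\cos\theta)=e^{\pm i\theta}$ and
\begin{equation}\label{log}
\log(1-e^{i\vartheta})=\log\Big(2\sin\frac\vartheta2\Big)+\frac i2(\vartheta-\pi),\qquad0<\vartheta<2\pi,
\end{equation}
one finds that $\lambda_++\lambda_-=L$ on $(-1,1)\setminus\{t_1,\dots,t_m\}$. We set
\[
h=n\big(g+\tfrac\ell2\big)-\lambda.
\]
Then $e^h$ is analytic off $[-1,1]$, and $e^{-h_+-h_-}=w$ on the cut.

For real $|x|\ge1+2\eta$, the assumptions give $2\Re\xi\le-c(1+|V|)$ and $|L-2\lambda|\le C(1+|V|)$. Hence
\begin{equation}\label{decay}
e^{2h-nV+L}=e^{2n\xi+L-2\lambda}=\bigO(e^{-cn}x^{-2}),\qquad x\in\R,\ |x|\ge1+2\eta.
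\end{equation}
For $(V_s,0)$ the modulus of the left side is a weighted geometric mean of its values at $s=0$ and $s=1$, so \eqref{decay} is uniform in $s$.

\subsection{Global parametrix}

Let $N(z)=\big(\frac{z-1}{z+1}\big)^{\sigma_2/4}$, with $N(\infty)=I$. Then $N_+=N_-\smat01{-1}0$ on $(-1,1)$, and
\begin{equation}\label{N}
N^{-1}N'=\frac{\sigma_2}{2(z^2-1)}.
\end{equation}
Define
\[
P^{(\infty)}=Ne^{h\sigma_3},\qquad B=P^{(\infty)}\mat10{\pm w^{-1}}1\quad\text{for }\pm\Im z>0.
\]
In $B$, the weight is continued analytically from the intervals between consecutive points of $\{-1,t_1,\dots,t_m,1\}$. On these intervals $P^{(\infty)}$ has the jump $\smat0w{-1/w}0$, and so $B$ has exactly the jump (b) of $Y$.

Let $\mathcal D_x$ be the disk of radius $2\eta$ about $x\in\{-1,t_1,\dots,t_m,1\}$, and let $\mathcal L=\{|\Re z|<1,\ |\Im z|<\eta\}$. Outside the disks we put
\[
P=B\ \text{ in }\mathcal L,\qquad P=P^{(\infty)}\ \text{ outside }\mathcal L.
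\]
In each disk we construct a function $P^{(x)}$ which satisfies (a), (b), (d) there, and
\begin{equation}\label{match}
P^{(x)}=(I+\bigO(\eps))P\qquad\text{on }\partial\mathcal D_x.
\end{equation}
We take $\eta$ so small that the local variables $u$ below are conformal for $|z-x|<3\eta$, and that $\arg u$ is within $\frac\pi{12}$ of the argument of its linear part.

\subsection{Local parametrix near $t_j$}\label{sec:local}

We drop the index $j$ from $t,\alpha,\beta,a,b$. The model $\Phi$, its weight $\omega(u)=u^a(-u)^b$ and its leading part $\Phi^{(\infty)}$ are defined in Section \ref{sec:HG}. Put
\[
u(z)=-2\pi in\int_t^z\rho(x)\,dx,\qquad 2\phi=nV-W-\sum_{k\ne j}L_k+\alpha\log\frac{iu}{z-t}.
\]
Both functions are analytic in the disk, the upper half-disk is mapped into $\Re u>0$, and $w=\omega(u)e^{-2\phi}$ on the real diameter. Define
\[
P^{(t)}=E\,\Phi(u)\,e^{\phi\sigma_3},\qquad E=P^{(\infty)}e^{-\phi\sigma_3}\Phi^{(\infty)}(u)^{-1}.
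\]
The functions $P^{(\infty)}$ and $\Phi^{(\infty)}(u)e^{\phi\sigma_3}$ have the same jump, so $E$ has none. In the upper half-disk,
\begin{equation}\label{Theta}
E=Ne^{\Theta\sigma_3},\qquad\Theta=h-\phi+a\log u-\tfrac u2.
\end{equation}
There $n\xi-\frac u2=n\xi_+(t)$ by \eqref{xi}. Also $N$ and $\lambda-a\log(u/n)$ continue analytically from the upper half-disk to a neighbourhood of $t$, by \eqref{lambda}. Thus $\Theta-n\xi_+(t)-\beta\log n$ is independent of $n$ and analytic at $t$. It follows that $E$ is analytic in the disk, and
\begin{equation}\label{E}
E(z)=E_0(z)\,\varrho^{\sigma_3},\qquad|\varrho|=n^{\Re\beta},
\end{equation}
where $\varrho$ is a constant and $E_0$ is analytic, unimodular and independent of $n$.

By Lemma \ref{lem:model}, $P^{(t)}$ satisfies (a), (b), (d). The same lemma gives, on the circle,
\[
P^{(t)}P^{-1}=E\big(I+\bigO(u^{-1})\big)E^{-1}=I+\bigO(n^{-1+2|\Re\beta|}).
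\]
Here the triangular factor in \eqref{Phias} is kept on the arcs in $\mathcal L$ and dropped on the other arcs. This is \eqref{match}.

\subsection{Local parametrices near $\pm1$}

In $\mathcal D_1$, put $u=(-\frac32n\xi)^{2/3}$. With $\Phi_{\rm Ai}$ and $N_0$ from Section \ref{sec:Ai}, define
\[
P^{(1)}=E\,\Phi_{\rm Ai}(u)\,w^{-\sigma_3/2},\qquad E=Ne^{(L/2-\lambda)\sigma_3}N_0^{-1}u^{\sigma_3/4}.
\]
Both $Ne^{(L/2-\lambda)\sigma_3}$ and $u^{-\sigma_3/4}N_0$ have the jump $\smat01{-1}0$ to the left of $1$. So $E$ has no jump, and it is analytic because it is $\bigO(|z-1|^{-1/2})$. Thus (a) and (b) hold. Since $P^{(\infty)}=Ne^{(L/2-\lambda)\sigma_3}e^{n\xi\sigma_3}w^{-\sigma_3/2}$, formula \eqref{Aias} gives \eqref{match} with error $\bigO(n^{-1})$.

The reflected weight $w(-x)$ belongs to the same class. Mark its parametrices with a tilde. Outside the disks we have $P(z)=(-1)^n\sigma_3\widetilde P(-z)\sigma_3$, so we may take $P^{(-1)}(z)=(-1)^n\sigma_3\widetilde P^{(1)}(-z)\sigma_3$.

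\subsection{Small norm RH problem}\label{sec:small}

Set $P=P^{(x)}$ in $\mathcal D_x$. Let $\Sigma$ consist of the circles, the horizontal sides of $\mathcal L$ outside the disks, and the two half-lines $|x|\ge1+2\eta$. Then $Y=RP$ has the right jumps if $R$ is analytic off $\Sigma$ and $R_+=R_-J$, where
\[
J=\begin{cases}
I+we^{2h}Ne_{12}N^{-1}&\text{on the half-lines},\\
P_-P_+^{-1}=I\pm e^{-2n\xi+2\lambda-L}Ne_{21}N^{-1}&\text{on the sides of }\mathcal L,\\
P_-P_+^{-1}&\text{on the circles}.
\end{cases}
\]
By \eqref{decay}, \eqref{xipos} and \eqref{match}, the matrix $J-I$ is $\bigO(\eps)$ in $L^1(\Sigma)\cap L^\infty(\Sigma)$. It has compact support, and $\det J=1$.

The small norm theorem \cite[Section 7]{DKMVZ} states that, under these conditions and for $\eps$ small, there is a unique solution of the form
\[
R(z)=I+\frac1{2\pi i}\int_\Sigma\frac{F(z')}{z'-z}\,dz',\qquad F\in L^2(\Sigma),
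\]
and that it satisfies $\det R=1$ and $\|F\|_{L^1}=\bigO(\eps)$. Consequently,
\begin{equation}\label{R}
R(z)=I+\bigO\Big(\frac\eps{1+|z|}\Big),\qquad R'(z)=\bigO\Big(\frac\eps{(1+|z|)^2}\Big)
\end{equation}
on the lines $\Re z=t_j$, and on the counterclockwise boundary $\cC$ of the rectangle $|\Re z|\le1+3\eta$, $|\Im z|\le3\eta$. This is immediate away from the crossing points $t_j\pm2i\eta$ and $\pm(1+3\eta)$. Near those points $J$ is analytic and obeys the same bound, so $\Sigma$ can be moved aside.

We conclude that $Y=RP$ solves the RH problem for all large $n$. In particular $D_n[w]\ne0$. On $\cC$, and on the lines $\Re z=t_j$ outside the disks, we have $Y=RNe^{h\sigma_3}$. By \eqref{N} and \eqref{R},
\begin{equation}\label{X}
X=h'\sigma_3+e^{-h\sigma_3}\Big[\frac{\sigma_2}{2(z^2-1)}+\bigO\Big(\frac\eps{(1+|z|)^2}\Big)\Big]e^{h\sigma_3},\qquad\text{so}\quad S=-\lambda'+\bigO\Big(\frac\eps{(1+|z|)^2}\Big).
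\end{equation}

\begin{lemma}\label{lem:tail}
The part of $\nu$ outside $\cC$ has total variation $\bigO(e^{-cn})$, and
\[
D_n[e^{-nV+L}]=D_n[e^{-nV+L}\chi]\,\big(1+\bigO(e^{-cn})\big).
\]
\end{lemma}

\begin{proof}
The function $e^{-2h(z)}K(z,z)$ is analytic outside $\cC$ and vanishes at $\infty$. On $\cC$ it is $\bigO(1)$ by \eqref{X}, hence also outside $\cC$ by the maximum principle. With \eqref{decay} this gives
\[
K(x,x)e^{-nV(x)+L(x)}=\bigO(e^{-cn}x^{-2}),\qquad|x|\ge1+3\eta,
\]
and the first claim follows. Now apply \eqref{Jacobi} to the cutoffs $(1-s)\chi+s\widetilde\chi$. It shows that replacing $\chi$ by any other cutoff $\widetilde\chi$ changes $\log D_n$ by $\bigO(e^{-cn})$, uniformly in $\widetilde\chi$. Let $\widetilde\chi\uparrow1$.
\end{proof}

From here on $\chi$ is fixed. Let $f$ be continuous on $\R$ and analytic on and inside $\cC$. Let $f_\infty$ be bounded and analytic on and outside $\cC$. Then
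\begin{equation}\label{contour}
\int f\,d\nu=\frac1{2\pi i}\oint_\cC(f+f_\infty)S\,dz+\bigO(e^{-cn}).
\end{equation}
Indeed, $\frac1{2\pi i}\oint_\cC\frac{f(z)+f_\infty(z)}{z-x}dz-f_\infty(\infty)$ equals $f(x)$ for $x$ inside $\cC$ and $-f_\infty(x)$ for $x$ outside. Integrate this against $\nu$, which has mass zero, and use Lemma \ref{lem:tail}.

\section{Integration in $V$}\label{sec:V}

\begin{proposition}\label{prop:V}
As $n\to\infty$,
\[
\log\frac{D_n[e^{-nV}]}{D_n[e^{-2nx^2}]}=-\frac{n^2}2\int_{-1}^1(V-2x^2)\Big(\frac2\pi+\psi\Big)\sqrt{1-x^2}\,dx-\frac1{24}\log\Big(\frac{\pi^2}4\psi(1)\psi(-1)\Big)+\bigO(n^{-1}).
\]
\end{proposition}

\begin{proof}
Take $w=e^{-nV_s}\chi$, so that $\lambda=0$ and $\eps=n^{-1}$. A dot denotes $\partial_s$. The matrix $Z=Ye^{-nV_s\sigma_3/2}$ has a constant jump on $[-2,2]$. Hence $Z'Z^{-1}$ is analytic on and inside $\cC$, and so is
\[
-\det(Z'Z^{-1})=\big(X_{11}-\tfrac n2V_s'\big)^2+X_{12}X_{21}=(n\xi_s'+S)^2+X_{12}X_{21}.
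\]
This is the loop equation. The function $(\xi_s')^2=\pi^2\psi_s^2(z^2-1)$ is analytic too. On $\cC$, \eqref{X} gives $S=\bigO(n^{-1})$ and $X_{12}X_{21}=\frac14(z^2-1)^{-2}+\bigO(n^{-1})$. Therefore, on $\cC$,
\begin{equation}\label{loop}
2n\xi_s'S=-\frac1{4(z^2-1)^2}+(\text{a function analytic on and inside }\cC)+\bigO(n^{-1}).
\end{equation}

The function $\dot g_s$ is analytic off $[-1,1]$ and vanishes at $\infty$. Both $\dot\xi_s$ and $\xi_s'$ change sign across $(-1,1)$, and $\dot\xi_s(\pm1)=0$. By \eqref{xi}, the quotient $v=\dot\xi_s/\xi_s'$ is thus analytic on and inside $\cC$, with
\[
v(z)=\frac23\,\frac{\dot\psi_s(\pm1)}{\psi_s(\pm1)}\,(z\mp1)+\bigO\big((z\mp1)^2\big),\qquad z\to\pm1.
\]
Apply \eqref{contour} with $f=\dot V_s$ and $f_\infty=-2\dot g_s-\dot\ell_s$, for which $f+f_\infty=-2v\xi_s'$. By \eqref{loop},
\[
-n\int\dot V_s\,d\nu=-\frac1{2\pi i}\oint_\cC\frac{v(z)\,dz}{4(z^2-1)^2}+\bigO(n^{-1})=-\frac1{24}\,\partial_s\log\big(\psi_s(1)\psi_s(-1)\big)+\bigO(n^{-1}).
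\]
By \eqref{diffid}, $\partial_s\log D_n[w]$ is this quantity minus $n^2\int(V-2x^2)\rho_s\,dx$. Integrate over $s\in[0,1]$, and remove the cutoff by Lemma \ref{lem:tail}.
\end{proof}

\section{Integration in $\vec\alpha$, $\vec\beta$ and $W$}\label{sec:L}

On the convex domain where $\Re a,\Re b,\Re(a+b)>-1$, let
\[
\cG(a,b)=\log\frac{G(1+a)G(1+b)}{G(1+a+b)},\qquad\cG(0,0)=0.
\]

\subsection{Computation of $\Lambda_j^\pm$}

\begin{lemma}\label{lem:Lambda}
As $n\to\infty$,
\begin{align*}
\Lambda_j^+={}&\partial_b\cG(a_j,b_j)+a_j\log\big(2\pi n\psi(t_j)\sin^2\theta_j\big)-\cW(\bar\tau_j)\\
&-\sum_{k\ne j}a_k\log(1-\tau_k\bar\tau_j)-\sum_kb_k\log(1-\bar\tau_k\bar\tau_j)+\bigO(\eps\log n).
\end{align*}
The formula for $\Lambda_j^-$ is obtained by exchanging $a\leftrightarrow b$ and $\tau\leftrightarrow\bar\tau$.
\end{lemma}

\begin{proof}
The second claim is the first one for the weight $w(-x)$. For the first, we use \eqref{ray} and the notation of Section \ref{sec:local}. Note that $S=(X_{11}-h')-\lambda'$. By \eqref{X}, the integral of $X_{11}-h'$ over the part of the ray outside $\mathcal D_t$ is $\bigO(\eps)$.

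Inside the disk, $Y=RE\Phi(u)e^{\phi\sigma_3}$. Hence
\[
X_{11}=\phi'+u'\,(\Phi^{-1}\Phi')_{11}(u)+\operatorname{tr}\big(H\,\Phi e_{11}\Phi^{-1}\big),\qquad H=(RE)^{-1}(RE)'.
\]
By \eqref{E} and \eqref{R}, $H=\varrho^{-\sigma_3}\big(E_0^{-1}E_0'+\bigO(\eps)\big)\varrho^{\sigma_3}$. So $H=\bigO(n^{2\beta_{\max}})$. The conjugation does not affect the diagonal, so \eqref{Theta} and \eqref{N} give $H_{11}=\Theta'+\bigO(\eps)$. On the ray we have $|\arg u|\le\frac\pi4$, and Lemma \ref{lem:model} gives
\[
\Phi e_{11}\Phi^{-1}=e_{11}+\bigO\big(\min(|u|^{-\kappa},|u|^{-1})\big),\qquad\kappa<1.
\]
Since $\phi'+\Theta'=h'+u'(\frac au-\frac12)$, we obtain
\[
X_{11}-h'=u'\Big[(\Phi^{-1}\Phi')_{11}(u)-\frac12+\frac au\Big]+\bigO\Big(\eps+n^{2\beta_{\max}}\min(|u|^{-\kappa},|u|^{-1})\Big).
\]
As $|u|$ is comparable to $n|z-t|$, the last term has integral $\bigO(\eps\log n)$ over the segment from $t$ to $t+2i\eta$. The first term is integrated by Lemma \ref{lem:Barnes}. Thus \eqref{ray} becomes
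\[
\Lambda_j^+=\partial_b\cG(a,b)+\lim_{y\downarrow0}\big[a\log u(t+iy)-\lambda(t+iy)+\lambda_\infty\big]+\bigO(\eps\log n).
\]
As $y\downarrow0$, we have $u(t+iy)\sim2\pi n\psi(t)y\sin\theta_j$ and $1-\tau_j/\varphi(t+iy)\sim y/\sin\theta_j$. The limit can now be read from \eqref{lambda}.
\end{proof}

\subsection{Integration of the differential identity}

\begin{proposition}\label{prop:L}
As $n\to\infty$,
\[
\frac{D_n[e^{-nV+L}]}{D_n[e^{-nV}]}=\exp\Big(n\int_{-1}^1L\rho\,dx+\sum_j\cG(a_j,b_j)+Q+\bigO(\eps\log n)\Big),
\]
where
\begin{align*}
Q={}&\frac12\sum_{k\ge1}kW_k^2-\sum_j\big[a_j\cW(\tau_j)+b_j\cW(\bar\tau_j)\big]+\sum_ja_jb_j\log\big(2\pi n\psi(t_j)\sin^2\theta_j\big)\\
&-\sum_{j\ne k}a_jb_k\log(1-\tau_j\bar\tau_k)-\frac12\sum_{j,k}\big[a_ja_k\log(1-\tau_j\tau_k)+b_jb_k\log(1-\bar\tau_j\bar\tau_k)\big].
\end{align*}
\end{proposition}

\begin{proof}
Take $w=e^{-nV+sL}\chi$, $s\in[0,1]$. Then $a_j$, $b_j$, $\cW$ and $\lambda$ are all multiplied by $s$. By \eqref{contour} and \eqref{X},
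\[
\int W\,d\nu=-\frac s{2\pi i}\oint_\cC W\lambda'\,dz+\bigO(\eps)=s\sum_{k\ge1}kW_k^2-s\sum_j\big[a_j\cW(\tau_j)+b_j\cW(\bar\tau_j)\big]+\bigO(\eps).
\]
For the second equality, shrink $\cC$ and use $\varphi$ as variable: we have $W=W_0+\sum_kW_k(\varphi^k+\varphi^{-k})$, and \eqref{lambda} is a power series in $1/\varphi$. Adding \eqref{split} and using Lemma \ref{lem:Lambda}, we find from \eqref{diffid} that
\[
\partial_s\log D_n[w]=n\int L\rho\,dx+\frac d{ds}\sum_j\cG(sa_j,sb_j)+2sQ+\bigO(\eps\log n).
\]
Integrate over $s\in[0,1]$, and remove the cutoff by Lemma \ref{lem:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{GUE} and Propositions \ref{prop:V} and \ref{prop:L} give an expansion of the form \eqref{mainformula}, with the stated error and uniformity. It remains to match the coefficients. For $C_1$ there is nothing to do.

By \eqref{EL}, $\int L_j\rho\,dx=\frac{\alpha_j}2(V(t_j)-\ell)+i\pi\beta_j(1-2\int_{t_j}^1\rho\,dx)$. Integrating \eqref{EL} against the arcsine law, whose logarithmic potential on $[-1,1]$ is constant, gives
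\[
\ell=1+2\log2+\frac1\pi\int_{-1}^1\frac{V(x)-2x^2}{\sqrt{1-x^2}}\,dx.
\]
This yields $C_2$.

For the terms of $Q$ containing $W$, we use the Chebyshev integrals
\[
\pv\int_0^\pi\frac{\cos k\vartheta\,d\vartheta}{\cos\vartheta-\cos\theta}=\pi\frac{\sin k\theta}{\sin\theta},\qquad
\pv\int_0^\pi\frac{\sin k\vartheta\,\sin\vartheta\,d\vartheta}{\cos\vartheta-\cos\theta}=-\pi\cos k\theta.
\]
The second shows that $\frac12\sum kW_k^2$ is the double integral term of $C_4$. The first shows that
\[
-a_j\cW(\tau_j)-b_j\cW(\bar\tau_j)=\frac{\alpha_j}2\big(W_0-W(t_j)\big)+\frac{i\beta_j}\pi\sqrt{1-t_j^2}\ \pv\int_{-1}^1\frac{W(x)\,dx}{\sqrt{1-x^2}\,(t_j-x)},
\]
where $W_0=\frac1\pi\int_{-1}^1W(x)(1-x^2)^{-1/2}dx$.

For the other terms of $Q$ we use \eqref{log} and $\theta_j=\frac\pi2-\arcsin t_j$. Those involving only the index $j$ add up to
\[
\Big(\frac{\alpha_j^2}4-\beta_j^2\Big)\log\Big(\frac\pi2n\psi(t_j)\Big)+\Big(\frac{\alpha_j^2}4-3\beta_j^2\Big)\log(2\sin\theta_j)+i\alpha_j\beta_j\arcsin t_j.
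\]
Those involving a pair $j<k$ add up to
\[
-\frac{\alpha_j\alpha_k}2\log(s_+s_-)+2\beta_j\beta_k\log\frac{s_-}{s_+}+i\beta_j\alpha_k\Big(\arcsin t_j+\frac\pi2\Big)+i\beta_k\alpha_j\Big(\arcsin t_k-\frac\pi2\Big),
\]
where $s_\pm=2\sin\frac{\theta_j\pm\theta_k}2$. Since $s_+s_-=2|t_j-t_k|$ and $s_-^2=2(1-t_jt_k-\sin\theta_j\sin\theta_k)$, we obtain $C_3$ and $C_4$.
\end{proof}

\section{Appendix}

We record the two model problems, and prove the integral formula used in Lemma \ref{lem:Lambda}. All powers and logarithms are principal.

\subsection{Airy model RH problem}\label{sec:Ai}

Let $A_\pm(u)=\pm e^{\pm i\pi/3}\mathrm{Ai}(e^{\mp2\pi i/3}u)$, and
\[
\Phi_{\rm Ai}(u)=\sqrt{2\pi}\mat{\mathrm{Ai}(u)}{A_\pm(u)}{-i\mathrm{Ai}'(u)}{-iA_\pm'(u)}\quad\text{for }\pm\Im u>0,\qquad N_0=\frac1{\sqrt2}\mat1ii1.
\]
We have $A_+-A_-=\mathrm{Ai}$ by \cite[9.2.12]{DLMF}, so $\Phi_{\rm Ai}$ has the jump $\smat1101$ on $\R$. The asymptotics \cite[9.7.5, 9.7.6]{DLMF} of $\mathrm{Ai}$ and $\mathrm{Ai}'$ give, as $u\to\infty$,
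\begin{equation}\label{Aias}
\Phi_{\rm Ai}(u)=u^{-\sigma_3/4}N_0\big(I+\bigO(u^{-3/2})\big)e^{-\frac23u^{3/2}\sigma_3}\times\begin{cases}I,&|\arg u|\le\frac{11\pi}{12},\\[2pt] \smat10{\pm1}1,&\frac\pi2\le\pm\arg u\le\pi.\end{cases}
\end{equation}
In particular, the Wronskian $\det\Phi_{\rm Ai}$ equals $1$.

\subsection{Confluent hypergeometric model RH problem}\label{sec:HG}

Let $\Re a,\Re b>-1$, and let $\alpha=a+b$ satisfy $\Re\alpha>-1$. Estimates are locally uniform in $(a,b)$. Write $M_p=M(p,1+\alpha,u)$ and $U_p=U(p,1+\alpha,u)$ for Kummer's functions, and put
\[
y(u)=\frac{e^{-u/2}}{\Gamma(1+\alpha)}\begin{pmatrix}\Gamma(1+b)M_{1+b}\\ \Gamma(1+a)M_b\end{pmatrix},\qquad
f(u;a,b)=u^\alpha e^{-u/2}\begin{pmatrix}-\frac{\Gamma(1+b)}{\Gamma(a)}U_{1+b}\\ U_b\end{pmatrix}.
\]
Let $\tilde f(u)=\sigma_1f(-u;b,a)$ and $\omega(u)=u^a(-u)^b$. We define $\Phi$ by its columns, together with its leading part:
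\[
\Phi=\begin{cases}(y,f),&\Re u>0,\\ (y,-\tilde f),&\Re u<0,\end{cases}\qquad
\Phi^{(\infty)}=\begin{cases}(u^{-a}e^{u/2})^{\sigma_3},&\Re u>0,\\[2pt] \smat0{-1}10\big((-u)^{-b}e^{-u/2}\big)^{\sigma_3},&\Re u<0.\end{cases}
\]
The $+$ side of $i\R$ is $\Re u>0$. One checks directly that $\Phi^{(\infty)}_+=\Phi^{(\infty)}_-\smat0\omega{-1/\omega}0$.

\begin{lemma}\label{lem:model}
We have $\det\Phi=1$ and $\Phi_+=\Phi_-\smat1\omega01$ on $i\R\setminus\{0\}$. The first column of $\Phi$ is entire, and the second is $\bigO(|u|^{-\kappa})$ at $0$ for some $\kappa<1$. As $u\to\infty$,
\begin{equation}\label{Phias}
\Phi(u)=\big(I+\bigO(u^{-1})\big)\Phi^{(\infty)}(u)\mat10{\pm\omega(u)^{-1}}1,\qquad\pm\Re u>0,\ u\notin\R.
\end{equation}
In any sector $|\Re u|\ge c|u|$, the same holds without the triangular factor.
\end{lemma}

\begin{proof}
The connection formula \cite[13.2.41]{DLMF} reads
\[
\frac{M(p,\gamma,u)}{\Gamma(\gamma)}=\frac{e^{\mp i\pi p}}{\Gamma(\gamma-p)}U(p,\gamma,u)+\frac{e^{\pm i\pi(\gamma-p)}}{\Gamma(p)}e^uU(\gamma-p,\gamma,e^{\pm i\pi}u).
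\]
With $\gamma=1+\alpha$ and $p=1+b$, $p=b$, it says that $\omega y=f+\tilde f$ for $u\notin\R$. This is the jump relation. It also shows that $\Phi\smat10{\mp1/\omega}1$ equals $(\tilde f/\omega,f)$ for $\Re u>0$, and $(f/\omega,-\tilde f)$ for $\Re u<0$. Hence \eqref{Phias} follows from $U(p,\gamma,u)=u^{-p}(1+\bigO(u^{-1}))$, valid for $|\arg u|\le\pi$ \cite[13.7.3]{DLMF}. For $|\Re u|\ge c|u|$, the triangular factor conjugated by $\Phi^{(\infty)}$ is exponentially close to $I$.

For $\alpha\notin\mathbb Z$, the function $U_p$ is a combination of $M_p$ and $u^{-\alpha}M(p-\alpha,1-\alpha,u)$ \cite[13.2.42]{DLMF}. So $u^\alpha U_p=\bigO(1+|u|^{\Re\alpha})$ at $0$. Near integer values of $\alpha$, the maximum principle in $\alpha$ gives the same bound with an arbitrarily small loss in the exponent. Finally, $\det\Phi$ has no jump, has a removable singularity at $0$, and tends to $1$ at $\infty$.
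\end{proof}

\begin{lemma}\label{lem:Barnes}
As $u\to\infty$ with $|\arg u|\le\frac\pi4$,
\[
\int_0^u(\Phi^{-1}\Phi')_{11}(u')\,du'=\frac u2-a\log u-\partial_b\cG(a,b)+\bigO(u^{-1}).
\]
\end{lemma}

\begin{proof}
For $\Re u>0$ put
\[
\Psi=e^{-u/2}\mat{M_{1+b}}{-aU_{1+b}}{M_b}{U_b},\qquad\Delta=\frac1{\Gamma(1+\alpha)}\mat{\Gamma(1+b)}00{\Gamma(1+a)}.
\]
Then $\Psi$ is $\Delta^{-1}\Phi$ with its second column multiplied by a non-zero scalar. In particular $(\Psi^{-1}\Psi')_{11}=(\Phi^{-1}\Phi')_{11}$. The differentiation formulas \cite[\S13.3(ii)]{DLMF} give
\[
\Psi'=A\Psi,\qquad A=\frac{\sigma_3}2+\frac1u\mat{-a}ab{-b}.
\]
The matrix $A$ is homogeneous of degree zero in $(u,a,b)$. So the Euler operator $\cE=u\partial_u+a\partial_a+b\partial_b$ satisfies $\cE A=0$, and $(\cE\Psi)'=\cE(\Psi')+\Psi'=A\,\cE\Psi+\Psi'$. It follows that
\[
(\Psi^{-1}\cE\Psi)'=\Psi^{-1}\Psi'.
\]
Thus the integrand has the primitive
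\[
F=(\Psi^{-1}\cE\Psi)_{11}=\big(\Phi^{-1}\Delta\,\cE(\Delta^{-1}\Phi)\big)_{11}.
\]

At $u=0$ the first column of $\Delta^{-1}\Phi$ equals $(1,1)^T$ for all $a,b$. Its image under $\cE$ is therefore $\bigO(u)$, and $F=\bigO(|u|^{1-\kappa})\to0$.

At infinity, $\Phi=Z\,(u^{-a}e^{u/2})^{\sigma_3}$ with $Z=I+\bigO(u^{-1})$, and $\cE Z=\bigO(u^{-1})$ by Cauchy's estimates. Hence
\[
F=\cE\Big(\frac u2-a\log u-\log\Delta_{11}\Big)+\bigO(u^{-1})=\frac u2-a\log u-\Big[a+b\frac{\Gamma'}\Gamma(1+b)-\alpha\frac{\Gamma'}\Gamma(1+\alpha)\Big]+\bigO(u^{-1}).
\]
The bracket equals $\partial_b\cG(a,b)$, because $\frac{G'}G(1+z)=\frac12\log(2\pi)-\frac12-z+z\frac{\Gamma'}\Gamma(1+z)$ by \cite[5.17.4]{DLMF}.
\end{proof}

\end{document}
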